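# Exact free energy and structure of the inactive phase in one-dimensional hard-particle systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ Brownian hard particles on a ring, in ensembles of trajectories biased to low activity by a field $s$. We prove an exact asymptotic formula for the dynamical free energy throughout the range $N^{-2}\ll s\lesssim1$, which lies beyond the scaling regime of fluctuating hydrodynamics. At fixed packing fraction the free energy is $\frac32[\pi^2Nf(s)^2]^{1/3}$, with an explicit function $f$. The particles form a single cluster with a cosine-squared density profile. At high compression this cluster appears through a first-order transition, which we locate exactly. We also obtain the probability of trajectories whose activity is far below its typical value.

## I. Introduction

Trajectories conditioned on an unusual value of a time-averaged observable can display order that is absent at equilibrium. Conditioning on low dynamical activity produces inactive phases in models of glasses [1], and causes diffusive systems to phase separate even in one dimension [2,3].

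Brownian hard particles on a ring are a simple off-lattice example. Jack, Thompson and Sollich [4] and Thompson and Jack [5] found numerically that they phase separate under a bias $s>0$. Ref. [5] describes the inactive state as a homogeneous dense cluster, held together by noise forces on its boundary particles. Dolezal and Jack [6] took the theory further, using an activity defined from the instantaneous gaps. They applied macroscopic fluctuation theory for $s=O(N^{-2})$ and proposed a qualitative interfacial model for $s=O(N^{-1})$.

Rigorous results are available for related lattice systems, including interfacial costs in kinetically constrained models [7] and long-time large deviations of exclusion processes in hydrodynamic scaling [8]. For Brownian hard particles, we know of no determination of the inactive free energy beyond the window $s=O(N^{-2})$.

Here we solve this problem for the Langevin dynamics and the activity of Ref. [5], at constant volume. We prove matching upper and lower bounds on the free energy, without assuming local equilibrium. The resulting picture differs from the interfacial one. The dense phase is inhomogeneous, and at fixed $s$ its free energy grows as $N^{1/3}$.

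The variational problem that emerges is the one found by Donsker and Varadhan for the Wiener sausage [9], and we borrow their device of folding the system onto a smaller ring. We also use entropy estimates in the spirit of Ref. [10]. The main new step is to show that the activity gives an exactly computable free energy per unit of occupied length, which adds to the cost of confinement.

Section II defines the model and collects some tools, and Section III states the results. They are proved in Sections IV–VI. Section VII discusses the forces in the cluster, and Section VIII concludes.

## II. Model and methods

### A. Model

Take $N$ hard particles of size $l_0$ and diffusion constant $D_p$ on a ring of length $L$. Removing the excluded volume gives reflecting point particles $X_i$ on a ring of length $\ell=L-Nl_0$. Activity is measured over time slices of duration $\Delta t$. We use units with $\Delta t=1$ and $2D_p\Delta t=1$; for the parameters of Ref. [5] the unit of length is $l_0$.

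The dynamics can be constructed from $N$ independent standard Brownian paths $\omega_i$. One takes these paths with all their periodic images and labels them in increasing order [11]. The activities of slice $m$ and of $\tau$ slices are

$$
\mathcal K_m=\sum_{i=1}^N[X_i(m)-X_i(m-1)]^2,\qquad K_\tau=\sum_{m=1}^\tau\mathcal K_m. \tag{1}
$$

In terms of the independent paths,

$$
\mathcal K_m=\min_{\sigma,k}\sum_i[\omega_{\sigma(i)}(m)+k_i\ell-\omega_i(m-1)]^2, \tag{2}
$$

where $\sigma$ is a permutation and the integers $k_i$ sum to zero. Indeed, exchanging the endpoints of a crossing pair lowers the sum and preserves the total displacement. Only one order-preserving matching has that total displacement.

Equation (2) shows that replacing $\ell$ by $\ell/n$, for integer $n$ and with the same paths, cannot increase the activity. We call this *folding*.

### B. Large deviations

Write $E$ for unbiased averages, and $E_x$ when the initial positions are $x$. The dynamical free energy of the whole system is

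$$
\Psi(s)=-\lim_{t\to\infty}t^{-1}\log E\,e^{-sK_t}. \tag{3}
$$

Ref. [5] subtracts the centre-of-mass motion from the activity. This removes an independent squared standard Gaussian from each $\mathcal K_m$, so the free energy density used there is $[\Psi-\frac12\log(1+2s)]/L$. The subtraction does not affect any of our asymptotic results.

For $s>0$, the one-slice transfer operator $\mathcal T$ acts on functions of the $\omega_i$ modulo $\ell$. Its kernel is continuous, symmetric and strictly positive. Its norm $e^{-\Psi}$ is therefore a simple eigenvalue, with a positive eigenfunction $g$, and $\Psi$ is smooth and concave.

Away from its temporal boundaries, the biased ensemble is a stationary reversible Markov chain [12]. A step from $x$ to $y$ has density $e^{\Psi-s\mathcal K}g(y)/g(x)$ relative to the unbiased step. We denote averages in this chain by $\langle\cdot\rangle$, and its relative entropy per step by $H\ge0$. Then

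$$
\Psi=H+s\langle\mathcal K\rangle,\qquad \langle\mathcal K\rangle=\Psi'(s). \tag{4}
$$

For any functional $Y$ of $n$ consecutive steps, Jensen's inequality gives the entropy inequality

$$
\langle Y\rangle\le nH+\langle\log E_xe^Y\rangle. \tag{5}
$$

### C. Activity and particle currents

The current of one path through the point $u$ in slice $m$ is

$$
J_m(u)=\mathbf 1\{\omega(m-1)\le u\}-\mathbf 1\{\omega(m)\le u\}.
$$

Let $h_m(u)$ be its sum over all paths and images. Let $n_m(u,r)$ be the number of particles in $(u,u+r]$ at time $m$. The following is a periodic version of a known formula for one-dimensional transport costs [13].

**Lemma 1.** *We have $\mathcal K_m=\int_0^\ell e_m(u)\,du$, where*

$$
e_m(u)=2\int_0^\infty\Big\{[h_m(u)-n_m(u,r)]_++[-h_m(u)-n_{m-1}(u,r)]_+\Big\}dr. \tag{6}
$$

*The expression in braces is at most $D_m(u,r)$, the number of independent paths and images that lie on opposite sides of $(u,u+r]$ at times $m-1$ and $m$.*

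*Proof.* The net number of rightward crossings of the whole interval is $h_m(u)-n_m(u,r)$, in the following sense: it equals the number of paths going from $(-\infty,u]$ to $(u+r,\infty)$, minus the number going from $(u,\infty)$ to $(-\infty,u+r]$. This holds for either labelling. For ordered particles at most one of these two numbers is nonzero, so the first equals $[h_m-n_m]_+$. For independent paths the first is at least this large. Leftward crossings are treated in the same way. Finally, a particle's squared displacement is twice the area of the set of $(u,r)$ whose intervals it crosses. ∎

At high density $\rho$ one expects $n\approx\rho r$, so that $e_m\approx h_m^2/\rho$. Since $h_m$ is typically of order $\sqrt\rho$, the activity per unit length saturates. This is the origin of our results.

### D. Gaussian current fluctuations

With $\gamma_q=e^{-q^2/2}$, define

$$
f(s)=\int_{-\infty}^\infty\frac{dq}{2\pi}\,
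\log\frac{1-\gamma_q+\sqrt{(1+\gamma_q)^2+8s(1-\gamma_q^2)/q^2}}{2}. \tag{7}
$$

This function is smooth, increasing and unbounded, with $f(0)=0$ and $f'(0)=\sqrt{2/\pi}$. We write $a(s)=f(s)/s$ and $a(0)=f'(0)$.

Fix a number of slices $\tau$ and a cell length $B$. Regard $J=(J_1,\dots,J_\tau)$ as an element of $\mathcal H=L^2(\mathbb R)^\tau$, so that $\|J\|^2=\sum_m|\omega(m)-\omega(m-1)|$. Let $\Sigma_x$ be its covariance operator for a path started at $x$, and set $\Gamma_B=\int_0^B\Sigma_x\,dx$.

We also need a truncated version. Call a path *stray* if $|\omega(m)-\omega(0)|>\sqrt B$ for some $m\le\tau$, and set

$$
\Gamma_B^\flat=\int_0^BP_x(\text{not stray})\,\mathrm{Cov}_x(J\mid\text{not stray})\,dx.
$$

Let $\Pi$ be the restriction to the *window* $\sqrt B<u<B-\sqrt B$, $m\ge2$.

For a centred Gaussian $G$ with covariance $\Gamma$, put

$$
\Lambda_s(\Gamma)=-s^{-1}\log E e^{-s\|G\|^2}=(2s)^{-1}\operatorname{tr}\log(1+2s\Gamma),
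$$

with $\Lambda_0(\Gamma)=\operatorname{tr}\Gamma$.

**Lemma 2.** *For every $s\ge0$,*

$$
\lim_{\tau\to\infty}\lim_{B\to\infty}\frac{\Lambda_s(\Gamma_B)}{B\tau}
=\lim_{\tau\to\infty}\lim_{B\to\infty}\frac{\Lambda_s(\Pi\Gamma_B^\flat\Pi)}{B\tau}=a(s). \tag{8}
$$

*Moreover,*

$$
\sum_{m\ge1}\int[E_xJ_m(0)]^2dx=c_0:=\int\frac{dq}{2\pi}\frac{\tanh(q^2/4)}{q^2}<\infty. \tag{9}
$$

*Proof.* For a test function $\varphi$, we have $\int\varphi J_m=\int_{\omega(m-1)}^{\omega(m)}\varphi$. The centred part of $\int_0^{\omega(m)}\varphi$ is

$$
\int_0^m(e^{(m-t)\partial^2/2}\varphi)(\omega(t))\,d\omega(t).
$$

Integrating the Itô isometry over starting points identifies the translation-invariant operator $\Gamma_\infty=\int_{\mathbb R}\Sigma_x\,dx$. Its symbol at wavevector $q$ is the covariance matrix of the unit-time increments of the process $dZ=-\frac12q^2Z\,dt+dW$, with $Z(0)=0$.

For a stationary initial condition, this matrix would be Toeplitz with symbol

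$$
S(q,\vartheta)=\frac{(1-\gamma_q^2)(2-2\cos\vartheta)}{q^2(1-2\gamma_q\cos\vartheta+\gamma_q^2)}.
$$

The two matrices differ by a positive matrix of rank one, whose trace is at most

$$
q^{-2}\sum_{m\ge1}(\gamma_q^{m-1}-\gamma_q^m)^2=q^{-2}\tanh(q^2/4).
$$

The same sum gives (9), by Parseval's identity.

The functional $\Lambda_s$ is 1-Lipschitz in trace norm. Brownian displacements have Gaussian tails, so $\Gamma_B$ differs by $o(B)$ in that norm from the restriction of $\Gamma_\infty$ to $[0,B]$. Removing stray paths and the margins of width $\sqrt B$ also changes it by $o(B)$. By Fischer's determinant inequality, removing the first slice changes $\Lambda_s$ by at most the trace of that block, which is $O(B)$ uniformly in $\tau$.

Szegő's theorem [14] states that the log-determinant per unit length of a truncated translation-invariant operator converges to the integral of the log-determinant of its symbol. Apply it in $u$ and then in $m$. The diagonal entries are bounded by the integrable function $2(1-\gamma_q)/q^2$, so dominated convergence applies. For $s>0$, both limits in (8) equal

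$$
\frac1{2s}\int\frac{dq}{2\pi}\int_0^{2\pi}\frac{d\vartheta}{2\pi}\log[1+2sS(q,\vartheta)].
$$

The angular average of $\log(b-c\cos\vartheta)$ is $2\log[(\sqrt{b+c}+\sqrt{b-c})/2]$, which gives $f(s)/s$. For $s=0$ one takes traces instead. ∎

We will use the central limit theorem in $\mathcal H$ in the following form [15]. Consider sums of independent centred vectors. Suppose that the covariance of the sum converges in trace norm, and that the sum of the fourth moments of the norms tends to zero. Then the sum has bounded fourth moment and converges in law to the corresponding Gaussian. Expectations converge uniformly over any uniformly bounded, uniformly Lipschitz family of functions.

## III. Results – constant density

### A. Phase separation for $s>0$

Define the length

$$
w=\left(\frac{\pi^2N}{f(s)}\right)^{1/3}. \tag{10}
$$

We consider any sequence of parameters $(N,\ell,s)$ such that

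$$
0<s\le s_0,\qquad N^2s\to\infty,\qquad \ell/w\to R\in(0,\infty], \tag{11}
$$

where $s_0$ is an arbitrary constant. The long-time limit in (3) is always taken first.

**Theorem 1.** *Under (11),*

$$
\Psi(s)=f(s)\min\left(\ell,\tfrac32w\right)[1+o(1)]. \tag{12}
$$

At fixed packing fraction one has $R=\infty$. Hence, for all $N^{-2}\ll s\le s_0$,

$$
\boxed{\ \Psi(s)=\tfrac32\left[\pi^2Nf(s)^2\right]^{1/3}[1+o(1)],\ } \tag{13}
$$

whatever the value of the packing fraction.

To interpret this, note that confining $N$ particles to a free length $y$ costs $\pi^2N/(2y^2)$ per unit time. Their current fluctuations contribute a further $f(s)y$. The sum is smallest at $y=w$, where it equals $\frac32fw$. A homogeneous state pays no confinement cost and has free energy $f\ell$.

### B. Structure of the phase-separated state

**Theorem 2.** *Assume (11).*

*(a) If $R>3/2$, then $\langle\mathcal K\rangle=f'(s)w[1+o(1)]$. There is a configuration-dependent centre $X_c$ such that*

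$$
\frac1N\sum_i\delta_{(X_i-X_c)/w}\ \longrightarrow\ 2\cos^2(\pi z)\,\mathbf 1\{|z|\le\tfrac12\}\,dz \tag{14}
$$

*weakly, in probability. Here $X_i-X_c$ is taken in $[-\ell/2,\ell/2)$.*

*(b) If $R<3/2$, then $\langle\mathcal K\rangle=f'(s)\ell[1+o(1)]$. The empirical measure of the $X_i/\ell$ converges in the same sense to the uniform distribution.*

At fixed packing fraction and fixed $s$, all but a vanishing fraction of the particles therefore share a free length of order $N^{1/3}$.

For strongly compressed systems, with $N^{1/3}\lesssim\ell\ll N$, the theorems establish a first-order transition at the field $s^*$ given by

$$
f(s^*)=\frac{27\pi^2N}{8\ell^3}. \tag{15}
$$

At this point the uniform state is replaced by a cluster occupying two thirds of the free length, and the activity drops to two thirds of its value.

### C. Probability cost of low activity

**Corollary.** *At fixed packing fraction, if $N^{1/3}\ll\alpha\ll N$, then*

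$$
-\lim_{t\to\infty}\frac1t\log P(K_t\le\alpha t)=\frac{\pi N}{\alpha^2}[1+o(1)]. \tag{16}
$$

A cost of order one per unit time is thus enough to reduce the activity from order $N$ to order $\sqrt N$.

In the proofs we may pass to subsequences, so we assume $s\to s_\infty\in[0,s_0]$ and write $a=a(s_\infty)$. Conditions (11) imply

$$
w\to\infty,\qquad \rho_*:=N/w\to\infty,\qquad N/w^2\asymp sw.
$$

We divide the ring into cells of length $B$, adjusting lengths by factors $1+o(1)$ so that they fit. Constants $C,c$ may depend on fixed parameters such as $B$ and $\tau$, but not on $N$.

## IV. Upper bound on the free energy

### A. Trial density profile

Set $\kappa=w^{-1/2}$. We choose a positive periodic function $\chi$ with

$$
\int\chi^2=1,\qquad |\chi'/\chi|\le\kappa,\qquad \chi''/\chi\ge-\lambda.
$$

If $R\le3/2$, take $\chi$ constant and $\lambda=0$. If $R>3/2$, take $\lambda=\pi^2/w^2$, with $\chi\propto\cos(\pi x/w)$ for $|x|\le x_0$ and $\chi\propto\cosh[\kappa(\ell/2-|x|)]$ elsewhere. Continuity of $\chi$ and $\chi'$ fixes the relative amplitude and the point $x_0\in(0,w/2)$.

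Let $P^\chi$ describe $N$ independent stationary diffusions with drift $\chi'/\chi$. They are reversible and have density $\rho=N\chi^2$. Testing $\mathcal T^\tau$ against $\prod_i\chi(x_i)$ and using Girsanov's formula gives

$$
e^{-\tau\Psi}\ge E^\chi\exp\Big(\sum_i\int_0^\tau\frac{\chi''}{2\chi}(\omega_i)\,dt-sK_\tau\Big)
\ge e^{-\tau N\lambda/2}E^\chi e^{-sK_\tau}. \tag{17}
$$

Let $\rho_j$ be the value of $\rho$ at the left end of cell $j$. Call the cell *dense* if $\rho_j\ge\rho_0:=\min(\rho_*,w)^{1/4}$, and let $I$ be the union of the dense cells.

For constant $\chi$, the set $I$ is the whole ring. Otherwise it is an arc. The tails of $\rho$ decay on the scale $\sqrt w$, and $N\le Cw^3$, so in that case

$$
\begin{aligned}
|I|&\le w+C\sqrt w\log N=w+o(w),\\
\int_{I^c}\rho&\le C\rho_0\left(w\sqrt{\rho_0/\rho_*}+\sqrt w\right)=o(w).
\end{aligned} \tag{18}
$$

### B. Trial ensemble

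Given the initial positions $x$, define the centred current of cell $j$ by

$$
\xi_j=\rho_j^{-1/2}\sum_{i:\,x_i\in\text{cell }j}\left[J(\omega_i)-E^\chi_{x_i}J\right].
$$

Let $\iota_j=1$ if the cell is dense and initially contains at most $2B\rho_j$ particles, and $\iota_j=0$ otherwise. When $\iota_j=1$, reweight the paths starting in that cell by

$$
e^{-s\|\xi_j\|^2}/Z_j,\qquad Z_j=E_x^\chi e^{-s\|\xi_j\|^2}.
$$

Call the resulting law $\tilde P$. The distribution of $x$ is unchanged, and different cells remain independent given $x$. Jensen's inequality gives $Z_j\ge e^{-Cs}$. Hence the law of any one cell has a bounded density relative to its law under $P^\chi$.

In a dense cell, the initial counting measure divided by $\rho_j$ converges in probability to Lebesgue measure, and the drift tends to zero. The conditional covariance of $\xi_j$, translated to $[0,B]$, thus converges to $\Gamma_B$ in trace norm. The fourth moments of the summands add up to $O(1/\rho_j)$. The central limit theorem gives, uniformly over dense cells,

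$$
\begin{gathered}
-s^{-1}\tilde E[\iota_j\log Z_j]\to\Lambda_{s_\infty}(\Gamma_B),\qquad
\tilde E[(1-\iota_j)\|\xi_j\|^2]\to0,\\
\tilde E\|b_j\|^2\to0,\qquad\text{where } b_j=\tilde E[\xi_j\mid x].
\end{gathered} \tag{19}
$$

The last limit holds because the reweighted Gaussian is symmetric. Finally, Jensen's inequality gives

$$
-\log E^\chi e^{-sK_\tau}\le s\tilde EK_\tau-\sum_j\tilde E\left[\iota_j(s\|\xi_j\|^2+\log Z_j)\right]. \tag{20}
$$

### C. Activity of the trial ensemble

The law of each single path has bounded density relative to $P^\chi$, so $\tilde ED_m(u,r)\le C\rho(u)e^{-cr^2}$. By Lemma 1 and (18), the region outside $I$ contributes $o(w)$ to $\tilde EK_\tau$.

Now fix $u\in I$ and write $\rho=\rho(u)$. Number the cells along the covering line, and let $d_j$ be the distance from $u$ to cell $j$. Under $P^\chi$, the contribution of cell $j$ to $h_m(u)$ is a sum of independent variables with values in $\{0,\pm1\}$. The mean number of nonzero terms is $\nu_j\le C\rho e^{-cd_j^2}$. By reversibility, the same is true of $n_m(u,r)$ for $r\le1$, with $\nu_j\le C\rho re^{-cd_j^2}$.

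Rosenthal's inequality bounds the $L^6$ norm of each centred contribution by $C(\nu_j^{1/2}+\nu_j^{1/6})$. Passing to $\tilde P$ costs a constant factor, since only one cell is involved. Summing over $j$ and using $E^\chi h_m=0$, we obtain under $\tilde P$

$$
\|h_m(u)\|_6\le C\sqrt\rho,\qquad
\Big\|n_m(u,r)-\int_u^{u+r}\rho\Big\|_6\le C\sqrt{1+\rho r}. \tag{21}
$$

Substitute $r=t/\sqrt\rho$ in (6). There are three ranges to consider.

- For fixed $t$, (21) shows that $n_m/\sqrt\rho\to t$ in $L^6$, and likewise for $n_{m-1}$.
- For $1\le t\le\sqrt\rho$, it bounds the mean of the expression in braces by $C\sqrt\rho\,t^{-5}$.
- For $r>1$, that expression is bounded both by its value at $r=1$ and by $D_m(u,r)$. These have means at most $C\rho^{-2}$ and $C\rho e^{-cr^2}$. Taking the geometric mean, this range contributes $O(\rho^{-1/2})$.

It follows that, uniformly on $I$,

$$
\tilde Ee_m(u)=\tilde Eh_m(u)^2/\rho(u)+o(1). \tag{22}
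$$

Next write $h=\sum_j\sqrt{\rho_j}\,\xi_j+\bar h$, where $\bar h=E_x^\chi h$. Conditional independence gives

$$
\frac{\tilde Eh_m^2}{\rho}\le
\sum_j\frac{\rho_j}{\rho}\tilde E\xi_{j,m}^2
+2\tilde E\Big(\sum_j\sqrt{\frac{\rho_j}{\rho}}\,b_{j,m}\Big)^2
+\frac{2\tilde E\bar h_m^2}{\rho}+o(1). \tag{23}
$$

Here $\tilde E\xi_{j,m}(u)^2\le Ce^{-cd_j^2}$ and $\rho_j/\rho\le e^{2\kappa(d_j+B)}$. The $o(1)$ accounts for correlations between a cell and its distant periodic images.

Sum (23) over $m$ and integrate over $I$. By these tail bounds, the first term gives at most $\sum_{j\text{ dense}}\tilde E\|\xi_j\|^2+o(w)$. Other cells matter only near the two ends of $I$. The second term gives $o(w)$, by (19) and the same tail bounds.

For the third term, $\bar h_m(u)$ is a sum of $N$ independent variables of mean zero. Hence

$$
\tilde E\bar h_m^2/\rho=\int[E_xJ_m(0)]^2dx+o(1).
$$

Using (9) and (22), we conclude that

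$$
\tilde EK_\tau\le\sum_{j\text{ dense}}\tilde E\|\xi_j\|^2+2c_0|I|+o(w).
$$

Inserting this into (20), and using (17) and (19), gives

$$
\Psi\le\frac{N\lambda}2+s|I|\left[\frac{\Lambda_{s_\infty}(\Gamma_B)}{B\tau}+\frac{2c_0}\tau\right]+o(sw).
$$

Take $N$, $B$ and $\tau$ to infinity in that order. The bracket tends to $a$ by Lemma 2. For the cluster profile, $N\lambda/2=fw/2$. This proves the upper bound in (12).

## V. Lower bound on the free energy

If $R=\infty$, fold the system onto a ring of length $\ell/n$, with $n$ chosen so that $\ell/(nw)$ tends to any prescribed finite number greater than $3/2$. In this section $\ell$, $R$ and the activity refer to the folded system, while $\langle\cdot\rangle$ remains the original biased process. Folding cannot increase the activity, so (4) and Section IV give

$$
H+s\langle\mathcal K\rangle\le\Psi\le Csw. \tag{24}
$$

We use small parameters $\delta,\epsilon$ and a large cutoff $A$. Any dependence of constants on $\epsilon$ is shown explicitly. The symbol $o_\epsilon(1)$ denotes a quantity that vanishes when $N\to\infty$ and then $\epsilon\to0$, with the other parameters fixed.

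### A. Coarse-grained density

Let $\mu_m$ be the empirical probability measure of the $X_i(m)/\ell$ on the unit circle. Put $T=\lceil\epsilon^2\ell^2\rceil$, and let $\Theta$ be the Brownian semigroup on this circle at time $T/\ell^2$. Define the smoothed density

$$
p=\Theta^2\mu_0.
$$

It is bounded below by $c_\epsilon>0$, and it and its derivatives are bounded by constants $C_\epsilon$.

We first show that $p$ describes the configuration even on microscopic scales. Divide the ring into bins of length $\eta\simeq(N/\ell)^{-1/2}$, and write $\|\nu\|_\eta=\sum_{\text{bins}}|\nu(\text{bin})|$.

Under the unbiased dynamics, $U=N\|\mu_T-\Theta\mu_0\|_\eta$ has conditional mean at most $\sqrt{N\ell/\eta}=o(N)$. It changes by at most 2 if one path is changed. The bounded-differences inequality therefore gives

$$
\log E_xe^{\beta U}\le\beta\,o(N)+\beta^2N/2.
$$

By (24), $TH\le C\epsilon^2N$. Applying (5) with $\beta=\epsilon$ yields $\langle U\rangle/N\le C\epsilon+o(1)$.

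By reversibility, the same bound holds for $\|\mu_0-\Theta\mu_T\|_\eta$. Moreover $\|\Theta\nu\|_\eta\le\|\nu\|_\eta+C_\epsilon\eta/\ell$ when $\nu$ is a difference of probability measures. Writing $\mu_0-p=(\mu_0-\Theta\mu_T)+\Theta(\mu_T-\Theta\mu_0)$, we obtain

$$
\langle\|\mu_0-p\|_\eta\rangle\le C\epsilon+o(1). \tag{25}
$$

Let $p_j$ be the value of $p$ at the left end of cell $j$, and now set $\rho_j=Np_j/\ell$. Put $\theta=\sqrt\epsilon$. Call the cell *good* if $p_j\ge\delta/2$ and

$$
\sum_{\text{bins }b}e^{-\operatorname{dist}(b,\,\text{cell }j)}\,\big|n(b)-\rho_j\eta\big|\le\theta\rho_j. \tag{26}
$$

Here $n(b)$ is the initial occupancy of bin $b$, and the sum runs along the covering line.

The set $\mathcal G$ of good cells depends only on the initial configuration. Sum the left side of (26) over $j$, and use (25), the smoothness of $p$ and Markov's inequality. The mean number of cells with $p_j\ge\delta/2$ that violate (26) is at most $C\ell\epsilon/\theta+o(\ell)$. Therefore

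$$
B\langle|\mathcal G|\rangle\ge\ell\left[\langle|\{p>\delta\}|\rangle-o_\epsilon(1)\right]. \tag{27}
$$

### B. Cost of the density profile

Define

$$
v=\tfrac12\Theta^2\log p,\qquad
Y=\sum_i\left[v(\omega_i(\tau)/\ell)-v(\omega_i(0)/\ell)\right].
$$

A Taylor expansion for each particle gives

$$
\log E_xe^Y=\frac{\tau N}{2\ell^2}\left[\int(v''+v'^2)\,d\mu_0+o(1)\right].
$$

Since $\Theta$ is symmetric, $\int v''d\mu_0=-\frac12\int p'^2/p$. Jensen's inequality gives $\int v'^2d\mu_0\le\frac14\int p'^2/p$. Thus

$$
\log E_xe^Y\le-\frac{\tau N}{2\ell^2}\int|(\sqrt p)'|^2+o(sw). \tag{28}
$$

Because $v$ depends on $\mu_0$, we must also estimate $\langle Y\rangle$. Reversibility gives

$$
\langle Y\rangle=\frac N2\Big\langle\int(v[\mu_0]-v[\mu_\tau])\,d(\mu_\tau-\mu_0)\Big\rangle.
$$

Let $W$ be the 1-Wasserstein distance between $\mu_0$ and $\mu_\tau$. The integrand has Lipschitz constant at most $C_\epsilon W$. Transporting mass along the ordered trajectories gives $NW^2\le\tau K_\tau/\ell^2$. By (24),

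$$
|\langle Y\rangle|\le C_\epsilon/w=o(sw), \tag{29}
$$

since $sw^2\asymp\rho_*\to\infty$.

### C. Cost of the local activity

For $y\in\mathcal H$, define

$$
F(y)=\min\Big\{A,\ \sum_{m=2}^\tau\int_{\sqrt B}^{B-\sqrt B}\phi_A(y_m(u))\,du\Big\},
\qquad \phi_A(z)=2\int_0^A(|z|-t)_+\,dt.
$$

This function is even, bounded and Lipschitz, with convex sublevel sets. It increases to $\|\Pi y\|^2$ as $A\to\infty$. For a good cell, let $F_j=F(h/\sqrt{\rho_j})$, with the origin at the left end of the cell.

**Comparison with the activity.** We claim that

$$
\langle K_\tau\rangle\ge\Big\langle\sum_{j\in\mathcal G}F_j\Big\rangle-w\,o_\epsilon(1). \tag{30}
$$

By (26), the unbiased mean density in a good cell is at most $(1+C\theta)\rho_j$ at times $1,\dots,\tau$. Divide the cell into intervals of length $\theta/\sqrt{\rho_j}$. Each has mean occupancy at most $M_j=(1+C\theta)\theta\sqrt{\rho_j}$. Call the cell *crowded* at time $m$ if one of these intervals contains more than $(1+\theta)M_j$ particles.

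Suppose that the cell is not crowded at any of these times. Then $n_m(u,t/\sqrt{\rho_j})/\sqrt{\rho_j}\le t+C\theta$ for $t\le A$ and $u$ in its window. By (6), the window contributes at least $F_j-C\theta$ to $K_\tau$. Since $F_j\le A$, it remains to show that the mean number of crowded cells is $o(w)$.

Fix $m$ and a set $\mathcal S\subset\mathcal G$, and choose one interval in each cell of $\mathcal S$. Under the unbiased dynamics their total occupancy is a sum of independent Bernoulli variables. Chernoff's bound shows that they are all overfull with probability at most $\exp(-\theta^2\sum_{j\in\mathcal S}M_j/3)$. There are $O(\sqrt{\rho_j}/\theta)$ choices per cell. So all cells in $\mathcal S$ are crowded with probability at most $\zeta^{|\mathcal S|}$, where $\zeta\to0$ as $N\to\infty$.

The number $N_c$ of cells crowded at time $m$ therefore satisfies $E_xe^{\beta N_c}\le(1+e^\beta\zeta)^{\ell/B}$. Equations (5) and (24) give $\langle N_c\rangle\le Cw/\beta+o(w)$ for every fixed $\beta>0$. This proves (30).

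**Gaussian bound.** Let $E_x^v$ be the unbiased law reweighted by $e^Y$ and normalised. The paths are still independent under this law. Let $G^\flat$ be a centred Gaussian with covariance $\Gamma_B^\flat$, and set

$$
\Lambda^A=-s_\infty^{-1}\log Ee^{-s_\infty F(G^\flat)},
$$

interpreted as $EF(G^\flat)$ if $s_\infty=0$. We claim that, uniformly in $x$,

$$
\log E_x^v\exp\Big(-s\sum_{j\in\mathcal G}F_j\Big)\le-s|\mathcal G|\,[\Lambda^A-o_\epsilon(1)]. \tag{31}
$$

Condition on which paths are stray, and on those paths themselves. Any other path can affect only the window of its starting cell. The $F_j$ are then independent and have the form $F(\xi_j^\flat+y_j)$. Here $\xi_j^\flat$ is the centred, normalised current of the non-stray paths from cell $j$, and $y_j$ is fixed by the conditioning.

Bound each factor by

$$
\mathcal M_j=\sup_{y\in\mathcal H}E_x^v\left[e^{-sF(\xi_j^\flat+y)}\,\middle|\,\text{the set of stray paths from cell }j\right].
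$$

The $\mathcal M_j$ are independent, so the expectation in (31) is at most $\prod_jE_x^v\mathcal M_j$.

Take $N\to\infty$ and then $\epsilon\to0$. The reweighting of each path becomes negligible. By (26) and the law of large numbers, the conditional covariance of $\xi_j^\flat$ converges in probability to $\Gamma_B^\flat$, in trace norm. The central limit theorem applies as in Section IV B.

The functions $s^{-1}[1-e^{-sF(\cdot+y)}]$ are bounded and Lipschitz uniformly in $s$ and $y$. Consequently

$$
E_x^v\mathcal M_j\le\sup_yEe^{-sF(G^\flat+y)}+s\,o_\epsilon(1).
$$

Anderson's inequality [16] states that translating a symmetric convex set cannot increase its centred Gaussian measure. The supremum is therefore attained at $y=0$. Taking logarithms proves (31).

### D. Variational problem

Apply (5) to $Y-s\sum_{j\in\mathcal G}F_j$. Together with (24), this gives

$$
\tau\Psi\ge s\Big\langle K_\tau-\sum_jF_j\Big\rangle+\langle Y\rangle
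-\langle\log E_xe^Y\rangle-\big\langle\log E_x^ve^{-s\sum_jF_j}\big\rangle.
$$

By Lemma 2 we can choose $\tau$, $B$ and $A$ so that $\Lambda^A/(B\tau)\ge a(1-\delta)$. Inserting (27)–(31), and using $N=fw^3/\pi^2$, we find

$$
\frac\Psi{fw}\ge\langle\mathcal E_\delta(p)\rangle-R\delta-o_\epsilon(1), \tag{32}
$$

where

$$
\mathcal E_\delta(p)=\frac1{2\pi^2R^2}\int|(\sqrt p)'|^2+R\,|\{p>\delta\}|.
$$

If $p>\delta$ everywhere, then $\mathcal E_\delta\ge R$. Otherwise put $\sigma=|\{p>\delta\}|$ and $\varphi=(\sqrt p-\sqrt\delta)_+$, so that $\|\varphi\|_2\ge1-\sqrt\delta$. Each component of $\{\varphi>0\}$ is an interval of length at most $\sigma$. The Dirichlet Poincaré inequality gives $\int\varphi'^2\ge(\pi/\sigma)^2\int\varphi^2$, and hence

$$
\mathcal E_\delta(p)\ge\frac{(1-\sqrt\delta)^2}{2R^2\sigma^2}+R\sigma\ge\frac32(1-\sqrt\delta)^{2/3}. \tag{33}
$$

Taking $N\to\infty$, $\epsilon\to0$ and $\delta\to0$ in (32) completes the proof of Theorem 1. ∎

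## VI. Stability of the phase-separated state

### A. Density profile

First let $R$ be finite, after folding if necessary. Let $\delta$ and $\epsilon$ tend to zero sufficiently slowly with $N$. Theorem 1 and (32) bound $\langle\mathcal E_\delta(p)\rangle$ above by $\min(R,3/2)+o(1)$. Section V D gives the matching lower bound for every $p$. Thus $\mathcal E_\delta(p)\to\min(R,3/2)$ in probability.

Along any sequence of profiles with this limit, $\sqrt p$ is bounded in $H^1$ and so has a uniformly convergent subsequence. By lower semicontinuity, the limit minimises $\mathcal E_0$.

For $R<3/2$, the only minimiser is constant. For $R>3/2$, equality in (33) requires a single interval of length $1/R$, on which $\sqrt p$ is the lowest Dirichlet eigenfunction. The transport distance between $p$ and $\mu_0$ is $O(\epsilon)$. This proves the profile statements for finite $R$. When the original system has $R=\infty$, it proves them for every folding with $\ell/(nw)\to R'\in(3/2,\infty)$.

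It remains to exclude several clusters that coincide after folding. Let $d$ be the distance on the original ring between two particles drawn independently from one configuration. The result for the folded system gives

$$
\langle\cos(2\pi nd/\ell)\rangle\ge1-2\pi^2/R'^2-o(1).
$$

Choose $n_1$ with $\ell/(n_1w)\to R_1>3$. The bound holds along every sequence $n\in[n_1,2n_1)$, and hence uniformly in that range. The average of the cosine over these $n$ is at most $\ell/(2n_1d)$, which is below $1/2$ when $d\ge2R_1w$. Therefore

$$
\limsup_{N\to\infty}\operatorname{Prob}(d\ge2R_1w)\le C/R_1^2.
$$

With probability $1-O(1/R_1)$, all but a fraction $1/R_1$ of the particles thus lie in an arc of length $4R_1w$. A folding with $R'=10R_1$ is isometric on that arc. Applying the folded result and letting $R_1\to\infty$ proves (14).

### B. Mean activity and probability cost

Apply Theorem 1 at the fields $(1\pm\epsilon)s$, with the same $N$ and $\ell$. By concavity, the two difference quotients of $\Psi$ bracket $\Psi'(s)$. Taking $N\to\infty$ and then $\epsilon\to0$ justifies differentiating (12) when $R\ne3/2$. Since $\frac d{ds}(\frac32fw)=f'w$, this completes the proof of Theorem 2. ∎

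For the Corollary, choose $s$ so that $w=\sqrt{\pi/2}\,\alpha$. The assumptions on $\alpha$ give $s\to0$ and $N^2s\to\infty$. By Theorem 2 and monotonicity, the equation $\Psi'(s_\alpha)=\alpha$ has a solution $s_\alpha=s[1+o(1)]$. At fixed $N$, the Gärtner–Ellis argument identifies the rate in (16) as $\Psi(s_\alpha)-s_\alpha\alpha$. To leading order this is

$$
\tfrac32fw-fw=\frac{\pi^2N}{2w^2}=\frac{\pi N}{\alpha^2}.\qquad∎
$$

## VII. Discussion – forces and pressure in the cluster

This section interprets the results. Its mechanical arguments are heuristic and are not used in the proofs.

Ref. [5] relates gradients of the mechanical pressure to noise forces with nonzero mean. Suppose that the local pressure obeys the point-particle equation of state $P=\rho$, with $k_BT=1$. Then (14) gives

$$
P(X)=\frac{2N}w\cos^2\frac{\pi X}w.
$$

Force balance requires a mean force $-(2\pi/w)\tan(\pi X/w)$ per particle, acting throughout the cluster. This is the force used in the trial process of Section IV, apart from its regularisation at the edges.

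A homogeneous cluster of the same free length would need forces of order $N/w$ on its two end particles. Probability costs are quadratic in the forces, so this would cost of order $N^2/w^2$ per unit time. Distributing the force reduces the cost to order $N/w^2$.

In particular, $s\sim N^{-1}$ is not a special scale for the leading long-time behaviour of this model. At that bias the cluster already has free length of order $N^{2/3}$, and $\Psi$ is of order $N^{-1/3}$.

The exclusion process behaves differently. Its activity vanishes at a finite maximal density, so a sharp interface forms, with a free energy of order $\sqrt s$ at small $s$ [3]. In the Brownian system the point-particle density is unbounded, and the activity per unit free length tends to a positive constant. Further compression therefore always lowers the activity.

A local-equilibrium approximation would replace $f(s)$ by $\sqrt{2/\pi}\,s$. Theorem 1 shows that this is correct to leading order only when $s\to0$. At finite $s$, the bias also suppresses current fluctuations within a single slice, and (7) accounts for this exactly.

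## VIII. Conclusion

We have determined the leading free energy, activity and density profile of Brownian hard particles for $N^{-2}\ll s\lesssim1$. The inactive state is a single cosine-squared cluster of free length $[\pi^2N/f(s)]^{1/3}$. At high compression it appears through the first-order transition (15).

The results concern Langevin dynamics at constant volume, with the long-time limit taken first. The simulations of Ref. [5] use finite trajectories and a Monte Carlo step comparable to the mean gap, and we do not claim to describe those data quantitatively. At fixed $s$ the gaps in the cluster shrink as $N^{-2/3}$, so a numerical test would need a step that shrinks faster. Theorem 2 also leaves open whether a vanishing fraction of the particles remains outside the cluster. The hyperuniform regime $s<0$ and the constant-pressure dynamics are not treated here.
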